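\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}

\begin{document}

\begin{center}
{\LARGE\bf K\"ahler threefolds without subvarieties:\\[4pt]
a proof by intersection numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Campana, Demailly and Verbitsky that a compact K\"ahler threefold containing no curve and no surface is a torus. It uses neither Brunella's theorem, nor any other result producing rational curves, nor the hard Lefschetz theorem for pseudo-effective line bundles. They are all replaced by one computation on a family of double blow-ups, which rests on the Calabi--Yau theorem and the Demailly--P\u aun criterion. In any dimension $n>1$, the computation shows that the cotangent bundle of a compact K\"ahler manifold without nontrivial subvarieties becomes nef when twisted by $K_X+(n+1)\delta$, for every K\"ahler class $\delta$ of volume at least~$2$.
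\end{abstract}

\section{Introduction}

All manifolds in this note are connected. Let $X$ be a compact K\"ahler manifold of dimension $n>1$. We say that $X$ \emph{has no nontrivial subvarieties} if its only irreducible closed analytic subsets are the points and $X$ itself. Such a manifold carries no divisor, so it is not projective. Our purpose is to simplify the proof of the following result.

\begin{theorem}[\cite{CDV}]\label{main}
A compact K\"ahler threefold with no nontrivial subvarieties is biholomorphic to a complex torus.
\end{theorem}

The original proof, also presented in \cite{De}, has two deep stages. First, $K_X$ is shown to be pseudo-effective, by applying Brunella's theorem \cite{Br} to the foliation defined by a holomorphic $2$-form. Next, an analysis of Lelong numbers and the hard Lefschetz theorem with multiplier ideals \cite{DPS01} bound the cohomology of the multiples of $K_X$, which gives $\chi(\OO_X)=0$. One can now replace Brunella's theorem by Ou's characterization of uniruled K\"ahler manifolds \cite{Ou}, or by the construction of rational curves of Li, Sun, Wang and Zhou \cite{LSWZ}, but these too are substantial results. The theorem also follows from the minimal model program and abundance for K\"ahler threefolds \cite{HP,CHP}. For recent work in dimension four, see \cite{Ca,Vi}.

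We replace both stages by a single statement. Let $\pi\colon S=\PP(T_X)\to X$ be the bundle of tangent lines, and put $\xi=c_1(\OO_S(1))$ and $K=c_1(K_X)$. Pull-backs of cohomology classes are usually left out of the notation.

\begin{theorem}\label{twist}
Let $X$ be a compact K\"ahler manifold of dimension $n>1$ with no nontrivial subvarieties. If $\delta$ is a K\"ahler class on $X$ with $\delta^n\ge2$, then $\xi+K+(n+1)\delta$ is nef on $S$.
\end{theorem}

The point is that only the volume of $\delta$ matters, so that $\delta$ may go to infinity along the boundary of the K\"ahler cone. Doing this once shows that $K$ is nef. Doing it again, in the direction of $K$, shows that $K\cdot c_2(X)=0$ when $n=3$. Theorem~\ref{main} is then obtained as Corollary~\ref{final}.

Besides classical facts (Kodaira's embedding theorem, Riemann--Roch, the Hodge index inequality), we quote two general theorems: that of Yau, and the Demailly--P\u aun description of the K\"ahler cone. The central step of the latter is already quoted in \cite{CDV}, although only its case of line bundles is needed there. Currents occur in the proof of the Demailly--P\u aun theorem, but the arguments below involve only smooth forms and cohomology classes.

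The one step that we keep from \cite{CDV} is the following elementary reduction, which we prove for completeness.

\begin{lemma}\label{alb}
Let $X$ be a compact K\"ahler threefold with no nontrivial subvarieties. If $\chi(\OO_X)=0$, then $X$ is a torus.
\end{lemma}

\begin{proof}
There are no divisors, so a nonzero holomorphic $3$-form vanishes nowhere, and $h^{3,0}\le1$. As $X$ is not projective, Kodaira's theorem gives $h^{2,0}\ge1$. Hence $h^{1,0}=1+h^{2,0}-h^{3,0}>0$, and the Albanese map is not constant. Its fibres are therefore finite, so it has rank $3$ somewhere. Thus there are three holomorphic $1$-forms whose wedge product is nonzero, hence nowhere zero. They trivialize $\Omega^1_X$. It follows that $h^{1,0}=3$ and that the Albanese map is a finite \'etale covering of a torus. So $X$ is a torus.
\end{proof}

It remains to prove that $\chi(\OO_X)=0$.

\section{K\"ahler and nef classes}

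A real $(1,1)$-class on a compact K\"ahler manifold of dimension $m$ is \emph{nef} if it lies in the closure of the K\"ahler cone. Pull-backs of nef classes are nef, the sum of a nef class and a K\"ahler class is K\"ahler, and the intersection number of $m$ nef classes is nonnegative. If $\alpha\ne0$ is nef and $\omega$ is K\"ahler, then $\alpha\,\omega^{m-1}>0$: otherwise $\alpha$ would be primitive, and the Hodge--Riemann relations would give $\alpha^2\omega^{m-2}<0$. We shall use the Hodge index inequality in its Khovanskii--Teissier form \cite{Gr,DN}: for nef classes $\alpha_1,\dots,\alpha_m$,
\begin{equation}\label{KT}
(\alpha_1^2\alpha_3\cdots\alpha_m)\,(\alpha_2^2\alpha_3\cdots\alpha_m)\le(\alpha_1\alpha_2\alpha_3\cdots\alpha_m)^2 .
\end{equation}

Call a real $(1,1)$-class $\alpha$ \emph{numerically positive} if $\int_Z\alpha^{\dim Z}>0$ for every irreducible closed analytic subset $Z$ of positive dimension.

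\begin{theorem}[{\cite[Theorem 0.1]{DP}}]\label{DP}
The K\"ahler cone of a compact K\"ahler manifold is a connected component of the set of numerically positive classes.
\end{theorem}

In the next two corollaries, $X$ is a compact K\"ahler manifold of dimension $n>1$ with no nontrivial subvarieties.

\begin{corollary}\label{vol}
If $K$ is nef, then $K^n=0$.
\end{corollary}

\begin{proof}
If $K^n>0$, the segment from $K$ to a K\"ahler class consists of numerically positive classes. Then $K$ is K\"ahler and $X$ is projective, a contradiction.
\end{proof}

\begin{corollary}\label{double}
Let $\widetilde X$ be obtained by blowing up a point $x\in X$, and then a point of the exceptional divisor. Let $E_1$ be the total transform of the first exceptional divisor, and $E_2$ the second exceptional divisor. If $\delta$ is a K\"ahler class on $X$ with $\delta^n\ge2$, then $\delta-aE_1-bE_2$ is K\"ahler on $\widetilde X$ whenever $0<b<a\le1$.
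\end{corollary}

\begin{proof}
These classes form a connected set, and they are K\"ahler for $0<b\ll a\ll1$. So it suffices to see that they are numerically positive. Their volume is $\delta^n-a^n-b^n>0$. Any irreducible $Z\ne\widetilde X$ of positive dimension is mapped to a point of $X$, necessarily $x$. It therefore lies in $E_2\simeq\PP^{n-1}$ or in the strict transform $D$ of the first exceptional divisor, which is $\PP^{n-1}$ blown up at a point. Write $H$ for the hyperplane classes and $e=E_2|_D$. Our class restricts to $bH$ on $E_2$ and to $aH-be$ on $D$. Both are ample, since $a>b>0$.
\end{proof}

\section{Yau's theorem and positivity of fibre integrals}

We need the Calabi--Yau theorem in the following form.

\begin{theorem}[\cite{Ya}]\label{Yau}
On a compact K\"ahler manifold of dimension $n$, let $\psi_0$ be a smooth closed real $(1,1)$-form whose class is K\"ahler, and let $\mu$ be a smooth positive volume form with $\int\mu=\int\psi_0^n$. There is a unique smooth real function $\varphi$ such that
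\[
\psi_0+i\partial\bar\partial\varphi>0,\qquad(\psi_0+i\partial\bar\partial\varphi)^n=\mu,\qquad\textstyle\int\varphi\,\mu=0 .
\]
\end{theorem}

If the complex structure, $\psi_0$ and $\mu$ depend smoothly on parameters, so does $\varphi$. This follows from uniqueness and the implicit function theorem in H\"older spaces, because the linearized operator is a Laplacian, which is invertible modulo constants.

\begin{proposition}\label{fibre}
Let $p\colon Y\to B$ be a holomorphic submersion of compact K\"ahler manifolds, with connected fibres $Y_s$ of dimension $n$. For $\gamma\in H^{1,1}(Y,\R)$ put $v(\gamma)=\int_{Y_s}\gamma^n$. Let $\beta,\eta\in H^{1,1}(Y,\R)$, where $\beta$ is K\"ahler on every fibre and $\eta$ is nef. Then the class
\[
(n+1)\,v(\beta)\;p_*(\beta\,\eta^n)-v(\eta)\;p_*(\beta^{n+1})
\]
is nef on $B$. Here $p_*$ denotes integration along the fibres.
\end{proposition}

\begin{proof}
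By continuity we may assume that $\eta$ is represented by a K\"ahler form, also written $\eta$. By homogeneity in $\eta$ we may assume that $v(\eta)=v(\beta)$. Choose a smooth closed real $(1,1)$-form $\psi_0$ in the class $\beta$, and apply Theorem~\ref{Yau} on each fibre with $\mu=\eta^n|_{Y_s}$. The solutions make up a smooth function $\varphi$ on $Y$. The form $\psi=\psi_0+i\partial\bar\partial\varphi$ represents $\beta$, and
\[
\psi|_{Y_s}>0,\qquad\psi^n|_{Y_s}=\eta^n|_{Y_s}\qquad\text{for all }s\in B.
\]
It is enough to show that the smooth closed $(1,1)$-form
\[
p_*\bigl((n+1)\,\psi\wedge\eta^n-\psi^{n+1}\bigr)
\]
is semipositive. This can be tested on small discs in $B$, so we replace $B$ by a disc with coordinate $t$, and $Y$ by the inverse image of this disc. At any point of $Y$, the form $\psi$ is positive definite on the hyperplane $dt=0$. Completing the square, we can write
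\[
\psi=\psi'+c\;i\,dt\wedge d\bar t,\qquad\text{with $\psi'\ge0$ of rank $n$ and $c\in\R$.}
\]
Since $\psi'$ and $\psi$ agree on the fibre,
\[
\psi^{n+1}=(n+1)\,c\;i\,dt\wedge d\bar t\wedge(\psi')^n=(n+1)\,c\;i\,dt\wedge d\bar t\wedge\eta^n .
\]
Therefore $(n+1)\,\psi\wedge\eta^n-\psi^{n+1}=(n+1)\,\psi'\wedge\eta^n\ge0$.
\end{proof}

\begin{remark}
Proposition~\ref{fibre} is a relative form of Siu's inequality. The idea of proving such inequalities by prescribing a volume form and then comparing forms pointwise comes from Chiose, Xiao and Popovici \cite{Ch,Xi,Po}. Fibrewise Monge--Amp\`ere equations and the above splitting of $\psi$ are standard tools in the study of families; see for instance \cite{BCS}.
\end{remark}

\section{Nefness of the twisted cotangent bundle}

Let $N$ be a vector bundle of rank $n$, let $\PP(N)$ be its bundle of lines, and let $\zeta=c_1(\OO_{\PP(N)}(1))$. Recall that the fibre integral of $\zeta^j$ is zero for $j<n-1$, and that the next three are
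\begin{equation}\label{segre}
\zeta^{n-1}\mapsto1,\qquad\zeta^n\mapsto-c_1(N),\qquad\zeta^{n+1}\mapsto c_1(N)^2-c_2(N).
\end{equation}

\begin{lemma}\label{blow}
Let $p\colon Y\to B$ be a holomorphic submersion of compact complex manifolds with fibres of dimension $n>1$, and let $\Sigma\simeq B$ be a section with normal bundle $N$. Let $p'\colon Y'\to B$ be obtained by blowing up $\Sigma$, with exceptional divisor $E$. Then, for $\gamma\in H^2(Y,\R)$,
\[
p'_*\bigl((\gamma-E)^{n+1}\bigr)=p_*(\gamma^{n+1})-(n+1)\,\gamma|_\Sigma+c_1(N).
\]
\end{lemma}

\begin{proof}
We have $E=\PP(N)$ and $-E|_E=\zeta$. Write
\[
(\gamma-E)^{n+1}=\gamma^{n+1}-\sum_{k=1}^{n+1}\binom{n+1}{k}\gamma^{n+1-k}(-E)^{k-1}E
\]
and apply \eqref{segre}. Only the terms $k=n$ and $k=n+1$ of the sum contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twist}]
A point $s\in S=\PP(T_X)$ determines a point $\pi(s)\in X$ and a point of the exceptional divisor over it. So $S$ parametrizes the double blow-ups of Corollary~\ref{double}. To construct their family, let $Y_1$ be the blow-up of $S\times X$ along the graph $\Sigma_1$ of $\pi$. The normal bundle of $\Sigma_1$ is $N_1=\pi^*T_X$. The tautological subbundle $\OO_S(-1)\subset N_1$ defines a section $\Sigma_2$ of $Y_1\to S$, contained in the exceptional divisor $E_1=\PP(N_1)$. Let $Y$ be the blow-up of $Y_1$ along $\Sigma_2$, with exceptional divisor $E_2$. It is a compact K\"ahler manifold, and $p\colon Y\to S$ is a submersion whose fibres are the manifolds $\widetilde X$.

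Let $\eta$ be the pull-back of $\delta$ by the second projection $S\times X\to X$. We use the same letter on $Y_1$ and $Y$, and on $Y$ we put
\[
\beta_b=\eta-E_1-bE_2\qquad(0<b\le1),
\]
where $E_1$ stands for its total transform. The class $\eta$ is nef, and $v(\eta)=\delta^n>0$. For $b<1$, the class $\beta_b$ is K\"ahler on every fibre by Corollary~\ref{double}. The divisors $E_1$ and $E_2$ are contracted in $S\times X$, so the direct image of $\beta_b\,\eta^n$ on $S\times X$ is $\eta^{n+1}=0$. Hence $p_*(\beta_b\,\eta^n)=0$, and Proposition~\ref{fibre} says that $-p_*(\beta_b^{n+1})$ is nef. Letting $b\to1$, we see that $-p_*(\beta_1^{n+1})$ is nef.

We compute this class by applying Lemma~\ref{blow} twice, starting from $\eta^{n+1}=0$. For the first blow-up,
\[
\eta|_{\Sigma_1}=\delta,\qquad c_1(N_1)=-K .
\]
For the second, note that $E_1|_{\Sigma_2}=-\xi$. The normal bundle $N_2$ of $\Sigma_2$ is the restriction of the relative tangent bundle of $Y_1\to S$, and the relative canonical class is $K+(n-1)E_1$. Thus
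\[
(\eta-E_1)|_{\Sigma_2}=\delta+\xi,\qquad c_1(N_2)=-K+(n-1)\xi .
\]
Adding the two contributions, we obtain
\begin{align*}
-p_*(\beta_1^{n+1})&=\bigl[(n+1)\delta+K\bigr]+\bigl[(n+1)(\delta+\xi)+K-(n-1)\xi\bigr]\\
&=2\bigl(\xi+K+(n+1)\delta\bigr).\qedhere
\end{align*}
\end{proof}

For $X$ and $\delta$ as in Theorem~\ref{twist}, we now write
\begin{equation}\label{notation}
\theta=K+(n+1)\delta,\qquad A=\xi+\theta,\qquad h=\pi_*(A^n).
\end{equation}
By \eqref{segre}, $h=K+n\theta=(n+1)(K+n\delta)$.

\begin{corollary}\label{Knef}
If a compact K\"ahler manifold $X$ of dimension $n>1$ has no nontrivial subvarieties, then $K$ is nef and $K^n=0$.
\end{corollary}

\begin{proof}
Integrating the $n$-th power of a K\"ahler form on $S$ along the fibres of $\pi$ gives a K\"ahler form on $X$. Since $A$ is nef, so is $h$. Thus $K+n\delta$ is nef for every K\"ahler class $\delta$ with $\delta^n\ge2$.

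Suppose that $K$ is not nef. We can then rescale a K\"ahler class $\omega$ so that $\alpha=K+\omega$ is nef but not K\"ahler. We have $\alpha\ne0$, since otherwise $-K$ would be K\"ahler and $X$ projective. Hence $\alpha\,\omega^{n-1}>0$, and the K\"ahler class $\delta=M\alpha+\frac1{2n}\omega$ has volume at least $2$ for $M$ large. So
\[
K+n\delta=(nM+1)\alpha-\tfrac12\omega
\]
is nef. This makes $\alpha$ K\"ahler, a contradiction. Finally, $K^n=0$ by Corollary~\ref{vol}.
\end{proof}

\begin{corollary}\label{final}
If a compact K\"ahler threefold $X$ has no nontrivial subvarieties, then $\chi(\OO_X)=0$, and $X$ is a torus.
\end{corollary}

\begin{proof}
Put $c_2=c_2(X)$. By Riemann--Roch, $\chi(\OO_X)=-\frac1{24}Kc_2$. In view of Lemma~\ref{alb}, we only have to prove that $Kc_2=0$, and we may assume $K\ne0$. By Corollary~\ref{Knef}, $K$ is nef and $K^3=0$.

Take a K\"ahler class $\delta$ with $\delta^3=2$, and use the notation \eqref{notation}. The class $h=K+3\theta=4(K+3\delta)$ is K\"ahler, so $h^2K>0$. On the fivefold $S$, formula \eqref{segre} gives
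\begin{gather*}
A^2h^2K=A^3hK=h^2K,\\
A^4K=(K^2-c_2+4K\theta+6\theta^2)K=\tfrac23\,h^2K-Kc_2,
\end{gather*}
where the products not involving $A$ are computed on $X$. The classes $A$, $h$ and $K$ are nef. Inequality \eqref{KT}, applied to $(A,h,A,A,K)$, thus yields $0\le A^4K\le h^2K$. Consequently
\begin{equation}\label{bound}
|Kc_2|\le\tfrac23\,h^2K=64\,K^2\delta+96\,K\delta^2 .
\end{equation}

Now fix a K\"ahler class $\omega$ and choose $\delta=\lambda(K+\varepsilon\omega)$, where $\varepsilon>0$ and $\lambda>0$ is determined by $\delta^3=2$. Since $K^3=0$, we have $\lambda\to\infty$ as $\varepsilon\to0$. Since $\delta-\lambda K$ is nef,
\[
0\le\lambda^2K^2\delta\le\lambda K\delta^2\le\delta^3=2 .
\]
The right-hand side of \eqref{bound} therefore tends to $0$, and $Kc_2=0$.
\end{proof}

\begin{remark}
The statement of Corollary~\ref{Knef} is not new. It follows from \cite{Ou} together with \cite{CDV}, and also from \cite{LSWZ}. Both of these routes go through the existence of rational curves.
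\end{remark}

\begin{remark}
The closest precedent we know for Theorem~\ref{twist} is due to Anella and H\"oring \cite{AH}, who obtain positivity of twisted cotangent bundles of hyperk\"ahler manifolds from a lower bound on the Beauville--Bogomolov square of the twisting class. Our proof is modelled on an algebraic fact: if a line bundle generates enough jets, then the quotients of its jet bundles are globally generated, and so have nef determinant. The class $-p_*(\beta_1^{n+1})$ plays the role of such a determinant. Turning volume into local positivity goes back to Demailly's mass concentration, and blow-ups of the diagonal are used for this purpose in \cite{DP} and \cite{Ou}. The bounds $0\le A^4K\le h^2K$ are twisted versions of the Chern class inequalities for nef bundles in \cite{DPS94}.
\end{remark}

\end{document}
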